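\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\se}{\mathsf e}
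\newcommand{\sff}{\mathsf f}
\newcommand{\sk}{\mathsf k}
\newcommand{\Ue}{U^{\mathrm{ext}}}
\newcommand{\cp}[1]{\langle #1\rangle}

\begin{document}

\title[R-matrix presentation in arbitrary type]{R-matrix presentation of quantum affine algebras in arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37}
\keywords{Quantum affine algebras, RTT relations, Drinfeld realization, Gauss decomposition}

\begin{abstract}
We determine the RTT algebra, with central element, attached to any nontrivial finite-dimensional module of any twisted or untwisted quantum affine algebra. It is isomorphic to an explicit extension of the quantum affine algebra. The proof is independent of the type and applies whenever $q$ is not a root of unity. For generic $q$ we also recover the Drinfeld currents from the Gauss decomposition of the $L$-operators.
\end{abstract}

\maketitle

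\section{Introduction}

A quantum affine algebra $U_q(\gh)$ has three standard descriptions. Drinfeld \cite{Dr1} and Jimbo \cite{Ji1} defined it by Chevalley generators and Serre relations. The new realization of Drinfeld \cite{Dr2} uses currents, and it is equivalent to the first description in every affine type \cite{Be,Da2}. The third description is due to Faddeev, Reshetikhin and Takhtajan \cite{FRT} and, in the presence of a central element, to Reshetikhin and Semenov-Tian-Shansky \cite{RS}. One starts with the R-matrix of a finite-dimensional module $V$ and defines an algebra $U(R)$ by quadratic relations on two matrices $L^\pm(u)$.

The algebra $U(R)$ has been compared with $U_q(\gh)$ one type at a time. Ding and Frenkel \cite{DF} treated type $A$, and the other untwisted classical types were treated by Hayaishi and Miki \cite{HM} and by Jing, Liu and Molev \cite{JLM1,JLM2}. Jing, Zhang and Liu \cite{JZL} considered the twisted type $A_{2n-1}^{(2)}$. At central charge zero there are results of Shapiro \cite{Sh} for $A_2^{(2)}$ and of Liashyk and Pakuliak \cite{LP1,LP2} for the nonexceptional series. For recent work on superalgebras see \cite{HT,XLZ}. These papers use the vector representation and the explicit entries of its R-matrix. Theorems covering all types and general $V$ are known for Yangians, by Drinfeld \cite{Dr1} and Wendlandt \cite{We}, and for quantum groups of finite type, by Gautam, Rupert and Wendlandt \cite{GRW,RW}. The general affine theory is named in \cite{GRW} as a further goal, and to our knowledge it has not been carried out.

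Here we prove the isomorphism theorem for every affine type, every nontrivial finite-dimensional module $V$, and every $q$ that is not a root of unity. The module need not be semisimple, and the gradation and the scalar normalization of the R-matrix are arbitrary. Writing $\ga=q^c$, our main result (Theorem~\ref{thm:main}) is
\[
U(R)\cong U_V\ot_{\kk[\ga^{\pm1}]}\Zc .
\]
The algebra $U_V$ is $U_q(\gh)$ with an enlarged Cartan subalgebra, and $\Zc$ is the tensor product of a Heisenberg algebra and a polynomial algebra. If $V$ is irreducible and $R$ is the image of the universal R-matrix in the homogeneous gradation, then over an algebraically closed field this reads
\[
U(R)\cong U_q(\gh)[h^{\pm1}]\ot\kk[\ZZ/m\ZZ]\ot\kk[z_r: r\in\ZZ\setminus\{0\}],
\]
where $h$ is one extra Cartan element and $m$ is the number of rescalings of the spectral parameter that preserve $V$ up to isomorphism. For generic $q$, the Drinfeld currents are read off from the Gauss decomposition of $L^\pm(u)$ with respect to any Weyl chamber (Theorem~\ref{thm:gauss}). In particular, we obtain R-matrix presentations with central element in all exceptional and all twisted types.

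The $L$-operators are built from the universal R-matrix as in \cite{RS,FR}. The idea of finding the Chevalley generators in the lowest homogeneous components of the RTT relations was used in finite type by Rupert and Wendlandt \cite{RW}, and the form of the answer is modelled on \cite{We}. In the affine case these generators do not generate $U(R)$. We control the rest of the algebra through the fact that a vector of a finite-dimensional $U_q(\gh)$-module which is killed by all the $f_i$ is invariant. No classical limit and no explicit R-matrix is needed.

\section{Quantum affine algebras}

\subsection{Drinfeld--Jimbo presentation}
Let $\gh$ be an affine Kac--Moody algebra with Cartan matrix $(A_{ij})_{i,j\in I}$, $I=\{0,\dots,n\}$. Let $Q$ be its root lattice, $Q_+$ the positive cone, and $(\al_i,\al_j)=d_iA_{ij}$ the invariant form, with $d_i$ coprime positive integers. We choose the node $0$ as in \cite{Da1}. Then $I_0=I\setminus\{0\}$ is connected, and the null root $\de=\sum_i a_i\al_i$ has $a_0=1$. Write $\bar\be$ for the image of $\be\in\QQ Q$ in $\QQ Q/\QQ\de$, and put
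\[
P=\{\mu\in\QQ Q/\QQ\de : (\mu,\al_i)\in d_i\ZZ\text{ for all }i\in I\}.
\]
Let $\kk$ be a field of characteristic zero, and let $q\in\kk^\times$ not be a root of unity. We fix $N>0$ with $N(P,P)\subset\ZZ$, and assume that a root $q^{1/N}\in\kk$ is given. Set $q_i=q^{d_i}$ and $t_i=q_i-q_i^{-1}$.

Let $\widetilde U$ be the algebra with generators $e_i,f_i,k_i^{\pm1}$ $(i\in I)$, where the $k_i$ commute and
\[
k_ie_jk_i^{-1}=q^{(\al_i,\al_j)}e_j,\qquad k_if_jk_i^{-1}=q^{-(\al_i,\al_j)}f_j,\qquad
[e_i,f_j]=\de_{ij}\frac{k_i-k_i^{-1}}{t_i}.
\]
It is a $Q$-graded Hopf algebra, with antipode $S$ and coproduct
\[
\Delta(k_i)=k_i\ot k_i,\qquad \Delta(e_i)=e_i\ot1+k_i\ot e_i,\qquad \Delta(f_i)=f_i\ot k_i^{-1}+1\ot f_i .
\]
For $\be=\sum_i m_i\al_i$ put $k_\be=\prod_i k_i^{m_i}$. For $i\ne j$ let
$S_{ij}^+=\sum_{r}(-1)^r\genfrac[]{0pt}{}{1-A_{ij}}{r}_{q_i}e_i^re_je_i^{1-A_{ij}-r}$,
and define $S^-_{ij}$ in the same way from the $f_i$. With $\be=(1-A_{ij})\al_i+\al_j$, the standard calculation \cite[Lemma 4.10]{Ja} gives
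\begin{equation}\label{eq:prim}
\Delta(S_{ij}^+)=S_{ij}^+\ot1+k_\be\ot S_{ij}^+,\qquad
\Delta(S_{ij}^-)=S_{ij}^-\ot k_\be^{-1}+1\ot S_{ij}^- .
\end{equation}
The \emph{quantum affine algebra} $U=U_q(\gh)=\bigoplus_{\be\in Q}U_\be$ is the quotient of $\widetilde U$ by the relations $S_{ij}^\pm=0$. Its subalgebras generated by the $e_i$ and by the $f_i$ are denoted by $U^+$ and $U^-$.

\subsection{Finite-dimensional modules}
All modules are of type $1$. Fix a finite-dimensional module $V=\bigoplus_{\mu\in P}V_\mu$, with action $\pi:U\to\End V$. We assume that $V$ is \emph{nontrivial}, that is, $V\neq V_0$. For $\nu\in P$ let $\sk_\nu$ act on $V_\mu$ by $q^{(\nu,\mu)}$. We write $\sk_\be=\sk_{\bar\be}$ and $\sk_i=\sk_{\al_i}=\pi(k_i)$. Let $(\End V)_\nu$ be the space of operators that shift weights by $\nu$, and put $\Cc=\End_U V$.

\begin{lem}\label{lem:V}
\begin{enumerate}
\item[(i)] If $\nu\neq0$ then $\sk_\nu^2\neq1$. All the operators $\pi(e_i)$, $\pi(f_i)$ are nonzero.
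\item[(ii)] In any finite-dimensional module, a weight vector killed by all the $f_i$ is invariant.
\item[(iii)] Let $X\in(\End V)_\nu$. If $[\pi(f_i),X]\sk_i\in\Cc$ for all $i$, or if $[\pi(e_i),X]\sk_i^{-1}\in\Cc$ for all $i$, then $X\in\Cc$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The Weyl group permutes the weights of $V$ and acts irreducibly on $\QQ Q/\QQ\de$, so the weights span this space. This gives the first claim, and hence $[\pi(e_i),\pi(f_i)]\ne0$.

(ii) If the vector is nonzero and has weight $\nu$, then $(\nu,\al_i)\le0$ for all $i$ by the representation theory of $U_{q_i}(\mathfrak{sl}_2)$. Since $\sum_i a_i(\nu,\al_i)=0$, we get $\nu=0$. A lowest weight vector of weight zero is also killed by $e_i$.

(iii) Let $U$ act on $\End V$ by $x\cdot X=\sum\pi(x_{(1)})X\pi(Sx_{(2)})$. The space of invariants is $\Cc$, and $f_i\cdot X=[\pi(f_i),X]\sk_i$. By complete reducibility over $U_{q_i}(\mathfrak{sl}_2)$, an invariant lying in the image of $f_i$ is zero. So the first hypothesis gives $f_i\cdot X=0$ for all $i$, and (ii) applies. For the second, twist $\pi$ by the automorphism $e_i\leftrightarrow f_i$, $k_i\mapsto k_i^{-1}$.
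\end{proof}

Fix a \emph{gradation}, that is, a nonzero additive map $s:Q\to\ZZ$ with $s_i=s(\al_i)\ge0$. The homogeneous gradation is $s_i=\de_{i0}$. Put
\[
\pi_u(x)=u^{s(\be)}\pi(x)\quad(x\in U_\be),\qquad \se_i=\pi_u(e_i),\qquad \sff_i=\pi_u(f_i).
\]
For an algebra $A$ we regard $\End V$ and $A$ as commuting subalgebras of $\End V\ot A$. An element $\be\in\QQ Q$ is determined by the pair $(\bar\be,s(\be))$, and we say that the elements of $(\End V)_{\bar\be}\,u^{s(\be)}\ot A$ have \emph{degree} $\be$. The component of degree $\be$ of a matrix series $X(u)$ is denoted by $X\cp\be$. Its \emph{support} is the set of $\be$ with $X\cp\be\ne0$. Put
\[
M=Q_++\ZZ_{\ge0}\,\de/s(\de),
\]
and write $\be\le\be'$ if $\be'-\be\in M$. Note that $\al_i$ is not a sum of two nonzero elements of $M$.

In $(\End V)^{\ot2}\ot A$ the subscripts $1,2$ indicate the two matrix factors. They carry the variables $u$ and $v$ respectively, so that we have a first and a second degree. Let $T$ act on $V_\mu\ot V_\nu$ by $q^{(\mu,\nu)}$. If $X$ has degree $\be$, then
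\begin{equation}\label{eq:T}
TX_1T^{-1}=X_1(\sk_\be)_2,\qquad TX_2T^{-1}=(\sk_\be)_1X_2 .
\end{equation}

\subsection{Universal R-matrix}
The Drinfeld pairing of $U^+$ with $U^-$ is nondegenerate whenever $q$ is not a root of unity \cite{Ta1}. Let $\Theta=\sum_{\be\in Q_+}\Theta_\be$, with $\Theta_\be\in U^+_\be\ot U^-_{-\be}$, be its canonical element. It is the universal R-matrix without its Cartan factor. We have $\Theta_0=1$ and $\Theta_{\al_i}=-t_i\,e_i\ot f_i$, and the following identities hold (see \cite[Ch.~4]{Lu}, where the two factors are interchanged):
\begin{gather}
\begin{aligned}
\Theta\,(e_i\ot k_i^{-1}+1\ot e_i)&=(e_i\ot k_i+1\ot e_i)\,\Theta,\\
\Theta\,(f_i\ot 1+k_i\ot f_i)&=(f_i\ot 1+k_i^{-1}\ot f_i)\,\Theta,
\end{aligned}\label{eq:Th1}\\
(\id\ot\Delta)\Theta=\Theta_{13}\sum_\be\Theta_\be\ot k_\be^{-1},\qquad
(\Delta\ot\id)\Theta=\Theta_{13}\sum_\be k_\be\ot\Theta_\be .\label{eq:Th2}
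\end{gather}
Fix any series $g(u)\in1+u\kk[[u]]$ and define
\[
R_V(u)=(\pi_u\ot\pi)(\Theta)\,T^{-1},\qquad R(u)=g(u)R_V(u).
\]
These are invertible power series in $u$, because $\End V$ has finitely many weights. We have
\begin{equation}\label{eq:Rlow}
R(u/v)=T^{-1}-\sum_{i\in I}t_i(\se_i)_1(\sff_i)_2T^{-1}+\cdots,
\end{equation}
where the omitted terms have degrees $(\be,-\be)$ with $\be\in M\setminus\{0,\al_0,\dots,\al_n\}$. For a central invertible element $\ga$, the \emph{RTT relations} are
\begin{align}
R(u/v)L_1^\pm(u)L_2^\pm(v)&=L_2^\pm(v)L_1^\pm(u)R(u/v),\label{eq:RTT1}\\
R(u\ga/v)L_1^+(u)L_2^-(v)&=L_2^-(v)L_1^+(u)R(u\ga^{-1}/v).\label{eq:RTT2}
\end{align}
Here $L^\pm(u)$ are power series in $u^{\pm1}$. The three relations are identities of power series in $(u/v,v)$, $(u/v,u^{-1})$ and $(u,v^{-1})$, respectively. We write $\ga_i=\ga^{s_i}$.

\section{Extended quantum affine algebra $\Ue$}

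\subsection{The algebras $U_V$ and $\Ue$}

\begin{defin}
Let $\Hc$ be the commutative algebra generated by $\ga^{\pm1}$, $\ka_i^{\pm1}$ $(i\in I)$ and the entries of mutually inverse matrices $K^{\pm1}\in(\End V)_0\ot\Hc$, subject to
\begin{equation}\label{eq:K1}
K\se_iK^{-1}=\ka_i\se_i,\qquad K\sff_iK^{-1}=\ka_i^{-1}\sff_i .
\end{equation}
The algebra $U_V$ is generated by $U$ and $\Hc$, subject to the relations that $\ga$ is central and
\begin{equation}\label{eq:K2}
k_i=\ga_i\ka_i,\qquad KxK^{-1}=\sk_\be\, x\quad(x\in U_\be).
\end{equation}
\end{defin}

We define $\ka_\be$ multiplicatively. Then $k_\be=\ga^{s(\be)}\ka_\be$, and $K\pi(x)K^{-1}=\ka_\be\pi(x)$ for $x\in U_\be$.

\begin{prop}\label{prop:tri}
Multiplication is a linear isomorphism $U^-\ot U^+\ot\Hc\to U_V$, and the natural map $U\to U_V$ is injective.
\end{prop}

\begin{proof}
Grade $\Hc$ by $P$, giving degree $\pm\mu$ to the entries of $K^{\pm1}|_{V_\mu}$, degree $\bar\al_i$ to $\ka_i$ and degree $0$ to $\ga$. Make $U\ot\Hc$ an algebra by the rule $hx=q^{(\mu,\be)}xh$ for $h\in\Hc_\mu$, $x\in U_\be$. The elements $c_i=k_i\ga_i^{-1}\ka_i^{-1}$ are central, and $U_V$ is the quotient by the relations $c_i=1$. The triangular decomposition of $U$ gives
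$U\ot\Hc=U^-\ot U^+\ot\Hc\ot\kk[c_i^{\pm1}:i\in I]$,
which proves the first claim. The assignments $K|_{V_\mu}\mapsto e^\mu$ and $\ka_i\mapsto e^{\bar\al_i}$ define a homomorphism $\Hc\to\kk[P][\ga^{\pm1}]$. It sends the $k_\be$ to the linearly independent elements $\ga^{s(\be)}e^{\bar\be}$, which proves the second claim.
\end{proof}

\begin{defin}
Let $\Zc$ be the algebra generated by central elements $\ga^{\pm1}$ and by the coordinates, in a basis of $\Cc$, of the coefficients of two series $Z^\pm(u)\in1+u^{\pm1}(\Cc\ot\Zc)[[u^{\pm1}]]$, subject to
\begin{equation}\label{eq:Z}
\begin{aligned}
Z_1^\pm(u)Z_2^\pm(v)&=Z_2^\pm(v)Z_1^\pm(u),\\
g(u\ga/v)\,Z_1^+(u)Z_2^-(v)&=g(u\ga^{-1}/v)\,Z_2^-(v)Z_1^+(u).
\end{aligned}
\end{equation}
The \emph{extended quantum affine algebra} is $\Ue=U_V\ot_{\kk[\ga^{\pm1}]}\Zc$.
\end{defin}

To see the structure of $\Zc$, write
\[
z^\pm(u)=\frac{\tr Z^\pm(u)}{\dim V}=\exp\sum_{r>0}b_{\mp r}u^{\pm r},\qquad g(u)=\exp\sum_{r>0}g_ru^r.
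\]
Taking partial traces shows that \eqref{eq:Z} is equivalent to the following: the entries of $z^\pm(u)^{-1}Z^\pm(u)$ are central, and the $b_r$ commute except for $[b_r,b_{-r}]=g_r(\ga^r-\ga^{-r})$, $r>0$. So $\Zc$ is the tensor product of a Heisenberg algebra, like the one in \cite{JLM1,JZL}, and a polynomial algebra. It has a $\kk[\ga^{\pm1}]$-basis containing $1$, and therefore $U\subset U_V\subset\Ue$. If $g=1$, then $\Zc$ is a polynomial algebra over $\kk[\ga^{\pm1}]$.

\subsection{$L$-operators in $\Ue$}
Define series with coefficients in $\End V\ot U_V$ by
\[
\Lc^+(u)=(\pi_u\ot\id)(\Theta)\,K^{-1},\qquad \Lc^-(u)=K\,(\pi_u\ot\id)(\Theta_{21})^{-1}.
\]
Their supports lie in $Q_+$ and $-Q_+$ respectively, and
\begin{equation}\label{eq:Llow}
\Lc^\pm\cp0=K^{\mp1},\qquad \Lc^+\cp{\al_i}=-t_i\,\se_if_iK^{-1},\qquad \Lc^-\cp{-\al_i}=t_iK\,\sff_ie_i .
\end{equation}

The following terms make sense for any algebra $A$ with an invertible $K\in(\End V)_0\ot A$. An element $a\in A$ has \emph{$K$-weight} $\nu$ if $KaK^{-1}=\sk_\nu a$. A series $X$ is \emph{balanced} if the entries of each $X\cp\be$ have $K$-weight $-\bar\be$. By \eqref{eq:T}, this means that $X_2$ commutes with $K_1T$. Products and inverses of balanced series are balanced, and $\Lc^\pm$ are balanced by \eqref{eq:K2}.

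Put $\Delta_u=(\pi_u\ot\id)\Delta$ and $\Delta'_u=(\pi_u\ot\id)\Delta^{\mathrm{op}}$. We shall use the \emph{intertwining relations}
\begin{equation}\label{eq:int}
L^+(u)\,\Delta_{u/\ga}(x)=\Delta'_u(x)\,L^+(u),\qquad
L^-(u)\,\Delta_{u}(x)=\Delta'_{u/\ga}(x)\,L^-(u).
\end{equation}
They hold for all $x$ once they hold for the generators. For $x=k_i$ they say that $L^\pm$ commute with $\sk_ik_i$. For $x=e_i$ and $x=f_i$ they read
\begin{alignat}{2}
L^+(\ga_i^{-1}\se_i+\sk_ie_i)&=(k_i\se_i+e_i)L^+,\qquad&
L^-(\se_i+\sk_ie_i)&=(\ka_i\se_i+e_i)L^-,\label{eq:inte}\\
L^+(\ka_i^{-1}\sff_i+f_i)&=(\sff_i+\sk_i^{-1}f_i)L^+,\qquad&
L^-(k_i^{-1}\sff_i+f_i)&=(\ga_i\sff_i+\sk_i^{-1}f_i)L^-.\label{eq:intf}
\end{alignat}

\begin{prop}\label{prop:L}
The series $\Lc^\pm(u)$ satisfy \eqref{eq:int} for all $x\in U$. They satisfy the RTT relations with $R_V$ in place of $R$.
\end{prop}

\begin{proof}
Clearly $\Lc^\pm$ commute with $\sk_ik_i$. By \eqref{eq:K1} and \eqref{eq:K2},
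\begin{alignat*}{2}
K^{-1}\Delta_{u/\ga}(e_i)K&=k_i^{-1}\se_i+e_i,\qquad& K^{-1}\Delta_{u/\ga}(f_i)K&=\sff_i+\sk_if_i,\\
K^{-1}\Delta'_{u/\ga}(e_i)K&=\se_i+\sk_i^{-1}e_i,\qquad& K^{-1}\Delta'_{u/\ga}(f_i)K&=k_i\sff_i+f_i .
\end{alignat*}
So \eqref{eq:int} for $\Lc^+$ is the image of \eqref{eq:Th1} under $\pi_u\ot\id$. For $\Lc^-$ it is the image of \eqref{eq:Th1} with its factors interchanged.

Next, \eqref{eq:Th2}, \eqref{eq:T} and \eqref{eq:K1} give
\begin{align*}
(\pi_u\ot\Delta_v)\Theta&=\Lc_1^+(u)R_V(u\ga^{-1}/v)\,K_1T,&
(\pi_u\ot\Delta'_v)\Theta&=R_V(u/v)\Lc_1^+(u)\,K_1T,\\
(\Delta_u\ot\pi_v)\Theta&=R_V(u/v)\Lc_2^-(v)^{-1}K_2T,&
(\Delta'_u\ot\pi_v)\Theta&=\Lc_2^-(v)^{-1}R_V(u\ga/v)\,K_2T,
\end{align*}
where the factor $U_V$ is always placed last. Apply \eqref{eq:int} for $\Lc_2^\pm(v)$ to the second leg of $\Theta$, and cancel $K_1T$, which commutes with $\Lc_2^\pm(v)$. By the first line we get \eqref{eq:RTT1} with the upper sign and \eqref{eq:RTT2}. Applying \eqref{eq:int} for $\Lc_1^-(u)$ to the first leg of $\Theta$ and cancelling $K_2T$ gives
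\[
\Lc_1^-(u)R_V(u/v)\Lc_2^-(v)^{-1}=\Lc_2^-(v)^{-1}R_V(u/v)\Lc_1^-(u),
\]
which is the remaining relation.
\end{proof}

\begin{lem}\label{lem:equiv}
Let $U_V\to A$ be a homomorphism that sends $\ga$ to a central element. Let $Z^\pm(u)\in1+u^{\pm1}(\Cc\ot A)[[u^{\pm1}]]$ be series whose entries commute with the image of $U_V$. Then
\begin{equation}\label{eq:LZ}
L^+(u)=Z^+(u)\Lc^+(u),\qquad L^-(u)=\Lc^-(u)Z^-(u)
\end{equation}
satisfy the RTT relations if and only if \eqref{eq:Z} holds.
\end{lem}

\begin{proof}
The series $Z_1^\pm$ commute with $R_V$ and with $\Lc_2^+$ and $\Lc_2^-$, and similarly with $1$ and $2$ interchanged. By Proposition~\ref{prop:L}, the differences of the two sides in the three RTT relations are therefore
\begin{gather*}
[Z_1^+,Z_2^+]\,R(u/v)\Lc_1^+\Lc_2^+,\qquad R(u/v)\Lc_1^-\Lc_2^-\,[Z_1^-,Z_2^-],\\
\Lc_2^-\Big(g(u\ga/v)Z_1^+Z_2^--g(u\ga^{-1}/v)Z_2^-Z_1^+\Big)\Lc_1^+R_V(u\ga^{-1}/v).
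\end{gather*}
The R-matrices and the series $\Lc^\pm$ are invertible, so the lemma follows.
\end{proof}

We call the series \eqref{eq:LZ} for $A=\Ue$ the \emph{$L$-operators} of $\Ue$.

\subsection{Irreducible modules}\label{ss:irr}
In this subsection we assume that $\kk$ is algebraically closed, $V$ is irreducible and $s(\de)=1$. For $\zeta\in\kk^\times$ let $V^\zeta$ be the twist of $V$ by the automorphism that multiplies $e_0$ by $\zeta$ and $f_0$ by $\zeta^{-1}$. Fix a weight $\lambda$ of $V$. Let $U[h^{\pm1}]$ be the skew Laurent extension of $U$ with $hxh^{-1}=q^{(\lambda,\be)}x$ for $x\in U_\be$.

\begin{prop}\label{prop:irr}
The group $\{\zeta: V^\zeta\cong V\}$ has finite order $m$. The matrix $K$ is diagonal in a suitable weight basis of $V$, and
\[
U_V\cong U[h^{\pm1}]\ot\kk[\tau]/(\tau^m-1),\qquad \ga=k_\de\tau^{-1}.
\]
\end{prop}

\begin{proof}
The relations \eqref{eq:K1} define a closed subgroup scheme $G$ of $\prod_\mu GL(V_\mu)\times(\kk^\times)^I$. It is reduced since $\kk$ has characteristic zero, and $\Hc=\kk[G][\ga^{\pm1}]$. Consider the operators acting on $V_{\lambda+\bar\be}$ by $c\chi(\be)$, where $c\in\kk^\times$ and $\chi$ is a character of $Q/\ZZ\de$. They form a central torus $G_0\subset G$. By Schur's lemma, $G_0$ is the kernel of the character $\tau=\ka_\de$. The image of $\tau$ is the closed subgroup $\{\zeta:V^\zeta\cong V\}$ of $\kk^\times$.

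Suppose that this image is all of $\kk^\times$. Then $\ka_\be$ is a nontrivial character of $G$ for each $\be\ne0$, so $\tr\pi(U_\be)=0$. Hence the nonunital algebra generated by the $\pi(f_i)$ consists of nilpotent operators, and it kills some nonzero weight vector. By Lemma~\ref{lem:V}(ii) this vector spans a trivial submodule, a contradiction.

Thus $G/G_0$ is cyclic of finite order $m$, and $G$ is commutative and diagonalizable. Let $h$ be a character of $G$ occurring in $V_\lambda$. Then $(h,\ka_1,\dots,\ka_n,\tau)$ is an isomorphism from $G$ to $(\kk^\times)^{n+1}\times\{\zeta:\zeta^m=1\}$. It follows that $\Hc=\kk[h^{\pm1},k_0^{\pm1},\dots,k_n^{\pm1}]\ot\kk[\tau]/(\tau^m-1)$, and Proposition~\ref{prop:tri} completes the proof.
\end{proof}

Every value of $m$ occurs. In type $A_1^{(1)}$, take $V=\bigotimes_{\zeta^m=1}W^\zeta$ with $W$ irreducible of dimension two; see \cite{CP}.

The automorphism $S^2$ acts on $U_\be$ by $\chi_S(\be)$, where $\chi_S$ is the character of $Q$ with $\chi_S(\al_i)=q_i^{-2}$. The number $\eta=\chi_S(\de)$ is not a root of unity. Let $D$ act on $V_{\lambda+\bar\be}$ by $\chi_S(\be)\eta^{-s(\be)}$, so that $\pi_u(S^2x)=D\pi_{u\eta}(x)D^{-1}$. Let $\mathrm t$ denote matrix transposition in the basis of Proposition~\ref{prop:irr}. Since $\Cc=\kk$, we have $Z^\pm(u)=z^\pm(u)$. The next formula is the analogue of the Yangian formula of \cite{Dr1,We}.

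\begin{prop}\label{prop:z}
The $L$-operators of $\Ue$ satisfy
\begin{equation}\label{eq:z}
\big(DL^\pm(u\eta)D^{-1}\big)^{\mathrm t}\big(L^\pm(u)^{-1}\big)^{\mathrm t}=z^\pm(u\eta)\,z^\pm(u)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Put $J^\pm=(D\Lc^\pm(u\eta)D^{-1})^{\mathrm t}$ and $N^\pm=(\Lc^\pm(u)^{-1})^{\mathrm t}$. These series are invertible, since their constant terms are triangular with invertible diagonal entries. So it suffices to show that $J^+N^+=1$ and $N^-J^-=1$.

Write $\Theta=\sum_rx_r\ot y_r$ with $x_r\in U^+_{\be_r}$. The antipode axiom, applied to the second formula in \eqref{eq:Th2}, gives $\Theta^{-1}=\sum_px'_p\ot y_p$ with $x'_p=k_{\be_p}S(x_p)$. Apply $S\ot\id$ to $\Theta^{-1}\Theta=1$ and to $\Theta\Theta^{-1}=1$. For $\be\neq0$, after removing invertible factors that depend only on $\be$, we obtain
\[
\sum q^{-(\be,\be_p)}x'_pS^2(x_r)\ot y_ry_p=0,\qquad
\sum q^{-(\be,\be_p)}x_rx'_p\ot S^2(y_p)y_r=0,
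\]
where the sums run over $\be_r+\be_p=\be$. Let $K=\operatorname{diag}(h_c)$. If $\pi(x)_{dc}\neq0$ for some $x\in U_\be$, then $h_c^{-1}h_d=\ka_\be$. Therefore, with $\be=\be_r+\be_p$,
\begin{align*}
(J^+N^+)_{cd}&=\sum_{r,p}\pi_u\big(x'_pS^2(x_r)\big)_{dc}\;y_r\ka_\be\, y_p,\\
(N^-J^-)_{cd}&=\sum_{r,p}\pi_u\big(S^2(y_p)y_r\big)_{dc}\;x_r\ka_\be^{-1}x'_p .
\end{align*}
Moving $\ka_\be^{\pm1}$ to the right produces the factor $q^{-(\be,\be_p)}$ in both sums. Hence only $\be=0$ contributes, and both sums equal $\de_{cd}$.
\end{proof}

\section{R-matrix realization of $U_q(\gh)$}

\subsection{The algebra $U(R)$}
We return to arbitrary $\kk$, $V$ and $s$.

\begin{defin}
The algebra $U(R)$ is generated by an invertible central element $\ga$ and the entries of the coefficients of $L^\pm(u)\in(\End V\ot U(R))[[u^{\pm1}]]$, subject to \eqref{eq:RTT1}, \eqref{eq:RTT2} and
\[
L^+\cp0\,L^-\cp0=L^-\cp0\,L^+\cp0=1 .
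\]
\end{defin}

Here $L^\pm\cp0$ is the block diagonal part of the constant term of $L^\pm(u)$. We put $K=L^-\cp0$. It is customary to require also that the constant terms be triangular. The next lemma shows that this is automatic.

\begin{lem}\label{lem:supp}
The support of $L^\pm$ lies in $\pm M$, and $L^\pm$ are balanced. In particular, the entries of $K^{\pm1}$ commute with one another.
\end{lem}

\begin{proof}
Each element of the support of $L^+$ has only finitely many others below it. So it suffices to show that a minimal element $\be$ of the support lies in $M$. Put $X=L^+\cp\be$. By \eqref{eq:Rlow} and minimality, the components of degree $(\be,0)$ of the two relations involving $L_1^+$ are
\[
T^{-1}X_1K_2^{\mp1}=K_2^{\mp1}X_1T^{-1}.
\]
By \eqref{eq:T}, conjugation by $K_2$ and conjugation by $K_2^{-1}$ both multiply $X_1$ by $(\sk_\be^{-1})_2$. Hence $X_1(1-\sk_\be^{-2})_2=0$, and Lemma~\ref{lem:V}(i) gives $\bar\be=0$. As $s(\be)\ge0$, we conclude that $\be\in M$.

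If $\be$ is maximal in the support of $L^-$ and $X=L^-\cp\be$, then the components of degree $(0,\be)$ of the two relations involving $L_2^-$ are $T^{-1}K_1^{\mp1}X_2=X_2K_1^{\mp1}T^{-1}$. The same argument gives $\be\in-M$.

The components of first degree $0$ of the relations involving $L_1^+$ now read $T^{-1}K_1^{-1}L_2^\pm=L_2^\pm K_1^{-1}T^{-1}$. This says that $L^\pm$ are balanced.
\end{proof}

\subsection{Chevalley generators in $U(R)$}
The first two statements below correspond to results of \cite{RW} for irreducible modules in finite type.

\begin{prop}\label{prop:chev}
\begin{enumerate}
\item[(i)] There are unique invertible elements $\ka_i$ in the subalgebra generated by the entries of $K^{\pm1}$ such that \eqref{eq:K1} holds. If $a$ has $K$-weight $\nu$, then $\ka_ia\ka_i^{-1}=q^{(\al_i,\nu)}a$.
\item[(ii)] There are unique $e_i,f_i\in U(R)$ such that
\[
L^+\cp{\al_i}=-t_i\,\se_if_iK^{-1},\qquad L^-\cp{-\al_i}=t_iK\,\sff_ie_i.
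\]
The $K$-weights of $e_i$ and $f_i$ are $\bar\al_i$ and $-\bar\al_i$.
\item[(iii)] With $k_i=\ga_i\ka_i$, the series $L^\pm$ commute with $\sk_ik_i$ and satisfy \eqref{eq:inte} and \eqref{eq:intf}.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $i$, and write $\se,\sff,\sk,t$ for $\se_i,\sff_i,\sk_i,t_i$. The subscripts $1,2$ refer to tensor factors. Define $X$ and $Y$ by $L^+\cp{\al_i}=-tXK^{-1}$ and $L^-\cp{-\al_i}=tKY$. Their entries have $K$-weights $-\bar\al_i$ and $\bar\al_i$.

Take the components of first degree $\al_i$ of the two relations involving $L_1^+$. By \eqref{eq:Rlow} and Lemma~\ref{lem:supp}, they are
\[
\big(a\,\se_1\sff_2T^{-1}K_1^{-1}+T^{-1}X_1K_1^{-1}\big)L_2
=L_2\big(b\,K_1^{-1}\se_1\sff_2T^{-1}+X_1K_1^{-1}T^{-1}\big),
\]
where $(a,b)=(1,1)$ for $L=L^+$, and $(a,b)=(\ga_i,\ga_i^{-1})$ for $L=L^-$. Multiplying on the right by $K_1T$, which commutes with $L_2$, we get
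\begin{equation}\label{eq:X}
\big(a\,\se_1\sff_2+X_1\sk_2^{-1}\big)L_2=L_2\big(b\,(K^{-1}\se K)_1\sff_2+X_1\big).
\end{equation}

For $L=L^+$, the component of second degree $-\al_i$ of \eqref{eq:X} gives
\[
\se_1(K\sff K^{-1})_2=(K^{-1}\se K)_1\sff_2.
\]
Since $\se$ and $\sff$ are nonzero, there is a unique $c$ with $K^{-1}\se K=c\,\se$ and $K\sff K^{-1}=c\,\sff$. It lies in the commutative algebra generated by the entries of $K^{\pm1}$, and it is invertible there because $\se=c\,K\se K^{-1}$. Put $\ka_i=c^{-1}$. This element is a linear combination of products of an entry of $K|_{V_{\mu+\bar\al_i}}$ and an entry of $K^{-1}|_{V_\mu}$, which gives the commutation rule in (i).

For $L=L^+$, the component of second degree $0$ of \eqref{eq:X} is
\[
-t\,\se_1\sff_2X_2K_2^{-1}+X_1\sk_2^{-1}K_2^{-1}=-t\,X_2K_2^{-1}\ka_i^{-1}\se_1\sff_2+K_2^{-1}X_1 .
\]
Multiply on the right by $K_2$, and use $K^{-1}\sff K=\ka_i\sff$ and $K_2^{-1}X_1K_2=X_1\sk_2$. The result is
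\[
X_1(\sk-\sk^{-1})_2=t\,\se_1[X,\sff]_2 .
\]
As $\sk\neq\sk^{-1}$, applying a linear functional to the second factor gives $X=\se f_i$ for a unique $f_i\in U(R)$. Substituting this in \eqref{eq:X} and cancelling $\se_1$, we obtain \eqref{eq:intf}.

Now take the components of second degree $-\al_i$ of the two relations involving $L_2^-$:
\[
-a\,\se_1\sff_2T^{-1}L_1K_2+T^{-1}L_1K_2Y_2=K_2Y_2L_1T^{-1}-b\,K_2L_1\se_1\sff_2T^{-1}.
\]
This time $(a,b)=(1,1)$ for $L=L^-$, and $(a,b)=(\ga_i,\ga_i^{-1})$ for $L=L^+$. Use $T^{-1}L_1K_2=K_2L_1T^{-1}$, and multiply by $K_2^{-1}$ on the left and by $T$ on the right:
\begin{equation}\label{eq:Y}
L_1\big(b\,\se_1\sff_2+\sk_1Y_2\big)=\big(a\ka_i\,\se_1\sff_2+Y_2\big)L_1 .
\end{equation}
For $L=L^-$, the component of first degree $0$, multiplied on the left by $K_1^{-1}$, is
\[
(\sk-\sk^{-1})_1Y_2=t\,[\se,Y]_1\sff_2 .
\]
Hence $Y=\sff e_i$ for a unique $e_i\in U(R)$, and \eqref{eq:Y} becomes \eqref{eq:inte}. Finally, $L^\pm$ commute with $\sk_ik_i$ by (i), because they are balanced.
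\end{proof}

\subsection{Homomorphism from $U_V$ to $U(R)$}

\begin{thm}\label{thm:psi}
There is a homomorphism $\psi:U_V\to U(R)$ that sends $\ga$, $K$, $\ka_i$, $e_i$, $f_i$ to the elements with the same names. The series $L^\pm(u)$ satisfy \eqref{eq:int} for all $x\in U$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:supp} and Proposition~\ref{prop:chev}, only the commutators $[e_i,f_j]$ and the Serre relations remain to be checked. Take the component of degree $\al_j$ of the first relation in \eqref{eq:inte}, and multiply it on the right by $K$:
\[
\de_{ij}k_i^{-1}\se_i-t_j\,\se_jf_je_i=\de_{ij}k_i\se_i-t_j\,\se_je_if_j .
\]
Since $\se_j\ne0$, we get $[e_i,f_j]=\de_{ij}(k_i-k_i^{-1})/t_i$. Thus we have a homomorphism $\widetilde U\to U(R)$, and \eqref{eq:int} holds for all $x\in\widetilde U$.

Let $\be=(1-A_{ij})\al_i+\al_j$. Apply \eqref{eq:int} to $S^\pm_{ij}$. By \eqref{eq:prim} and $\pi(S_{ij}^\pm)=0$, we have in $U(R)$
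\[
L^-\sk_\be S^+_{ij}=S^+_{ij}L^-,\qquad L^+S_{ij}^-=\sk_\be^{-1}S_{ij}^-L^+ .
\]
The components of degree $0$ say that $S_{ij}^\pm$ has $K$-weight $\mp\bar\be$. It also has $K$-weight $\pm\bar\be$, by Proposition~\ref{prop:chev}(ii). Hence $(\sk_\be^2-1)S^\pm_{ij}=0$. Now $(\be,\al_i)=d_i(2-A_{ij})>0$, so $\bar\be\neq0$, and Lemma~\ref{lem:V}(i) gives $S_{ij}^\pm=0$.
\end{proof}

\section{Gauss decomposition}\label{sec:gauss}

In this section only, we assume that $\kk\supset\mathbb C(q)$ with $q$ an indeterminate, which is the setting of the results we quote. We derive the Gauss decomposition from the factorization of the universal R-matrix, following \cite{KST,FM,JLM1,JZL}.

\subsection{Drinfeld generators}
Let $W$ be the Weyl group, with simple reflections $\sigma_j$, and let $W_0$ be the subgroup generated by $\sigma_1,\dots,\sigma_n$. Let $B_j$ be the inverse of Lusztig's automorphism $T_j$, normalized as in \cite{Da1}. Thus $B_j(e_j)=-k_j^{-1}f_j$ and $B_j(f_j)=-e_jk_j$. For $y\in W$ define $B_y$ by means of a reduced word. We use the following three results.

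(a) Let $E_\be$, $F_\be$ be the real root vectors of \cite{Be,Da1}. For $i\in I_0$, the generators of Drinfeld's realization of $U$ are \cite{Be,Da2}
\begin{alignat*}{3}
x^+_{i,r}&=\epsilon E_{\be},\qquad& x^-_{i,-r}&=\epsilon F_{\be}\qquad&&(\be=r\de+\al_i,\ r\ge0),\\
x^-_{i,r}&=-\epsilon k_\be^{-1}E_{\be},\qquad& x^+_{i,-r}&=-\epsilon F_{\be}k_\be\qquad&&(\be=r\de-\al_i,\ r>0).
\end{alignat*}
Here $\epsilon=\epsilon(i,r)$ is a sign, and the generators are zero when $\be$ is not a root.

(b) There is a factorization $\Theta=\Theta^>\Theta^0\Theta^<$; see \cite{KT} and \cite[\S7]{Da1}. The factor $\Theta^>$ (respectively $\Theta^<$) is an ordered product of $q$-exponentials
\[
1-\big(q^{(\be,\be)/2}-q^{-(\be,\be)/2}\big)E_\be\ot F_\be+\cdots
\]
over the positive real roots $\be$ for which $\bar\be$ is a nonnegative (respectively nonpositive) integer combination of $\bar\al_1,\dots,\bar\al_n$. The factor $\Theta^0$ involves only degrees in $\ZZ\de$.

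(c) Put $\theta_j=\sum_{r\ge0}\Theta_{r\al_j}$. The invariance of the Drinfeld pairing under the braid group \cite[\S\S38.1--38.2]{Lu}, \cite{Ta2} gives, component by component,
\[
(B_j\ot B_j)(\Theta\theta_j^{-1})=\theta_j^{-1}\Theta .
\]

\subsection{Gaussian generators}
Fix $w\in W_0$ and a total order on the group $P$ such that $w\bar\al_i>0$ for $i\in I_0$. Let $L^\pm(u)$ be the $L$-operators of $\Ue$ or the generating matrices of $U(R)$. Each principal submatrix of $L^\pm(u)$ that corresponds to a sum of weight spaces is invertible, because its constant term is block triangular with invertible diagonal blocks. Hence there is a factorization
\[
L^\pm(u)=F^\pm(u)H^\pm(u)E^\pm(u),
\]
in which $F^\pm-1$ raises weights, $E^\pm-1$ lowers them, and $H^\pm$ is invertible and preserves them. It is unique even among Laurent series in $u^{\pm1}$. Let $F_i^\pm$ be the part of $F^\pm$ that shifts weights by $w\bar\al_i$, and $E_i^\pm$ the part of $E^\pm$ that shifts weights by $-w\bar\al_i$. As in \cite{DF}, put
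\[
X_i^+(u)=E_i^+(u\ga)-E_i^-(u),\qquad X_i^-(u)=F_i^+(u)-F_i^-(u\ga).
\]

Choose $y\in W$ acting on $P$ as $w$, such that $\bar\be>0$ for every positive root $\be$ with $y^{-1}\be$ negative. For $w=1$ we take $y=1$. In general, let $\rho$ be the Weyl vector of $I_0$. Take $y$ with $y^{-1}\be=w^{-1}\be-l(2\rho,w^{-1}\be)\de$, which lies in $W$ for a suitable integer $l>0$. If $\be$ is a positive root and $\bar\be<0$, then $\al_0$ has positive coefficient in $y^{-1}\be$, so $y$ has the required property.

\begin{thm}\label{thm:gauss}
In $\Ue$ we have, for $i\in I_0$,
\begin{equation}\label{eq:cur}
X_i^\pm(u)=-t_i\sum_{r\in\ZZ}\pi_u\big(B_y\,x^\mp_{i,-r}\big)\ot B_y\,x^\pm_{i,r}.
\end{equation}
The matrices $\pi(B_yx^\mp_{i,-r})$ are nonzero whenever $r\de+\al_i$ is a root. Thus each of the Drinfeld generators $B_yx^\pm_{i,r}$ is a scalar multiple of an entry of a coefficient of $X_i^\pm(u)$.
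\end{thm}

\begin{proof}
For $x\in U_\be$ and $x'\in U_{-\be}$ put $(x\ot x')^\natural=k_\be x\ot x'k_\be^{-1}$. This operation is multiplicative, and it commutes with the flip and with each $B_j\ot B_j$. By \eqref{eq:K1} and \eqref{eq:K2},
\begin{equation}\label{eq:nat}
K\,(\pi_u\ot\id)\big((x\ot x')^\natural\big)K^{-1}=(\pi_{u/\ga}\ot\id)(x\ot x').
\end{equation}
For $y'\in W$ put $p_{y'}=\pi_uB_{y'}\ot B_{y'}$, and define
\[
\Lc^+_{y'}(u)=p_{y'}(\Theta)K^{-1},\qquad \Lc^-_{y'}(u)=K\,p_{y'}(\Theta_{21})^{-1}.
\]
These are Laurent series in $u$ and $u^{-1}$ respectively, since $\End V$ has finitely many weights and $y'\de=\de$.

By (b), the unipotent factors in the Gauss decompositions of $\Lc_y^\pm$ are
\begin{alignat*}{2}
F^+&=p_y(\Theta^>),\qquad& E^+&=Kp_y(\Theta^<)K^{-1},\\
F^-&=Kp_y(\Theta^<_{21})^{-1}K^{-1},\qquad& E^-&=p_y(\Theta^>_{21})^{-1}.
\end{alignat*}
By (a) and (b), the part of $\Theta^>$ whose first leg has weight $\bar\al_i$ is $-t_i\sum_{r\ge0}x^+_{i,r}\ot x^-_{i,-r}$. The part of $\Theta^<$ whose first leg has weight $-\bar\al_i$ is $-t_i\sum_{r>0}(x^-_{i,r}\ot x^+_{i,-r})^\natural$. Inversion changes the signs of these parts. Together with \eqref{eq:nat}, this proves \eqref{eq:cur} for the currents formed from $\Lc_y^\pm$.

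We now compare $\Lc_y^\pm$ with $\Lc^\pm$. Let $y'\sigma_j$ be an initial segment of a reduced word for $y$, and put $a(u)=p_{y'}(\theta_j)$ and $b(u)=p_{y'}((\theta_j)_{21})$. These are finite sums. Since $(B_j\ot B_j)\theta_j=(\theta_j)_{21}^\natural$, it follows from (c) and \eqref{eq:nat} that
\[
\Lc^+_{y'\sigma_j}(u)=a(u)^{-1}\Lc^+_{y'}(u)\,b(u/\ga),\qquad
\Lc^-_{y'\sigma_j}(u)=a(u/\ga)^{-1}\Lc^-_{y'}(u)\,b(u).
\]
By the choice of $y$, the weight $y'\bar\al_j$ is a nonnegative integer combination of the $w\bar\al_i$. So the factors $a^{-1}$ and $b$ are absorbed into $F^\pm$ and $E^\pm$. They add the same term to $F_i^+(u)$ and $F_i^-(u\ga)$, and the same term to $E_i^+(u\ga)$ and $E_i^-(u)$. By descending induction along the reduced word, $\Lc^\pm$ and $\Lc^\pm_y$ have the same currents.

All the unipotent factors above have coefficients in $\pi(U)\ot U_V$, so they commute with $Z^\pm(u)$. Hence passing from $\Lc^\pm$ to $L^\pm$ changes only $H^\pm$, and \eqref{eq:cur} follows. The nonvanishing follows from Lemma~\ref{lem:V}(i) and the relation $[x^+_{i,r},x^-_{i,-r}]=(k_{r\de+\al_i}-k_{r\de+\al_i}^{-1})/t_i$. Finally, different $r$ give different powers of $u$ in \eqref{eq:cur}.
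\end{proof}

\section{Isomorphism between $\Ue$ and $U(R)$}

\subsection{The series $Z^\pm(u)$ in $U(R)$}
Now $q$ is again any element of $\kk^\times$ that is not a root of unity. Using Theorem~\ref{thm:psi}, define series with coefficients in $\End V\ot U(R)$ by
\begin{equation}\label{eq:defZ}
Z^+(u)=L^+(u)\,\psi(\Lc^+(u))^{-1},\qquad Z^-(u)=\psi(\Lc^-(u))^{-1}L^-(u).
\end{equation}

\begin{prop}\label{prop:Z}
We have $Z^\pm(u)\in1+u^{\pm1}(\Cc\ot U(R))[[u^{\pm1}]]$. The entries of $Z^\pm(u)$ commute with $\psi(U_V)$, and the relations \eqref{eq:Z} hold.
\end{prop}

\begin{proof}
The series $Z^\pm$ are balanced, have support in $\pm M$, and satisfy $Z^\pm\cp0=1$. Both $L^\pm$ and $\psi(\Lc^\pm)$ satisfy \eqref{eq:int}. Hence $Z^+$ commutes with $\Delta'_u(U)$, and $Z^-$ commutes with $\Delta_u(U)$.

We show by induction on $\be\in M$ that $Z^+\cp\be\in\Cc\,u^{s(\be)}\ot U(R)$. The component of degree $\be-\al_i$ of the identity $[Z^+,\sff_i+\sk_i^{-1}f_i]=0$ is
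\[
\big[\sff_i,Z^+\cp\be\big]=\big[Z^+\cp{\be-\al_i},\sk_i^{-1}f_i\big].
\]
The component $Z^+\cp{\be-\al_i}$ is zero or is covered by the induction hypothesis. Therefore
\[
\big[\sff_i,Z^+\cp\be\big]\sk_i=\big[Z^+\cp{\be-\al_i},f_i\big]\in\Cc\,u^{s(\be)-s_i}\ot U(R)\qquad(i\in I).
\]
Expanding in a basis of $U(R)$ and applying Lemma~\ref{lem:V}(iii) completes the induction. For $Z^-$, the identity $[Z^-,\se_i+\sk_ie_i]=0$ gives in the same way
\[
\big[\se_i,Z^-\cp{-\be}\big]\sk_i^{-1}=\big[Z^-\cp{\al_i-\be},e_i\big],
\]
and the other half of Lemma~\ref{lem:V}(iii) applies.

In particular, $Z^\pm\cp\be=0$ unless $\bar\be=0$, so the constant terms of $Z^\pm(u)$ equal $1$. Since $Z^\pm$ are balanced, their entries have $K$-weight $0$. They therefore commute with the entries of $K^{\pm1}$ and with the $k_i$. Thus $Z^\pm$ commute with $\se_i$, $\sff_i$, $\sk_i$ and $k_i$. As they also commute with the images of $e_i$ and $f_i$ under $\Delta_u'$ or $\Delta_u$, they commute with $e_i$ and $f_i$. The relations \eqref{eq:Z} now follow from Lemma~\ref{lem:equiv}.
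\end{proof}

\subsection{The isomorphism theorem}
We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $\gh$ be any affine Kac--Moody algebra, and suppose that $q$ is not a root of unity. Let $V$ be any nontrivial finite-dimensional $U_q(\gh)$-module, and let $R(u)=g(u)R_V(u)$ be its R-matrix in any gradation and normalization. Then the assignment
\[
\ga\mapsto\ga,\qquad L^+(u)\mapsto Z^+(u)\Lc^+(u),\qquad L^-(u)\mapsto\Lc^-(u)Z^-(u)
\]
defines an isomorphism
\[
\Phi:U(R)\longrightarrow\Ue=U_V\ot_{\kk[\ga^{\pm1}]}\Zc .
\]
In particular, the elements $e_i,f_i,k_i^{\pm1}$ of Proposition~\ref{prop:chev} generate a subalgebra of $U(R)$ isomorphic to $U_q(\gh)$. Under the assumption of Section~\ref{sec:gauss}, its Drinfeld generators are obtained from the Gauss decomposition of $L^\pm(u)$ by \eqref{eq:cur}.
\end{thm}

\begin{proof}
Multiplication by $Z^\pm(u)$ does not change the components of $\Lc^\pm$ of degrees $0$ and $\pm\al_i$. So $\Phi$ is a homomorphism by Lemma~\ref{lem:equiv} and \eqref{eq:Llow}. By Proposition~\ref{prop:Z}, the map $\psi$ extends to a homomorphism $\Psi:\Ue\to U(R)$ that sends $Z^\pm(u)$ to the series \eqref{eq:defZ}. By \eqref{eq:defZ}, $\Psi\Phi$ fixes $L^\pm(u)$, so $\Psi\Phi=\id$.

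Comparing \eqref{eq:Llow} with Proposition~\ref{prop:chev}, we see that $\Phi\Psi$ fixes $K$, $\ka_i$, $e_i$ and $f_i$. It is therefore the identity on $U_V$. Applying $\Phi$ to \eqref{eq:defZ} then shows that it fixes $Z^\pm(u)$. Hence $\Phi\Psi=\id$. The last two statements follow from the inclusion $U\subset\Ue$, Theorem~\ref{thm:gauss} and the uniqueness of the Gauss decomposition.
\end{proof}

\begin{cor}
Under the assumptions of Section~\ref{ss:irr},
\[
U(R_V)\cong U_q(\gh)[h^{\pm1}]\ot\kk[\tau]/(\tau^m-1)\ot\kk[z_r:r\in\ZZ\setminus\{0\}].
\]
The algebra $U_q(\gh)[h^{\pm1}]$ is the quotient of $U(R_V)$ by the relations
\[
\big(DL^\pm(u\eta)D^{-1}\big)^{\mathrm t}\big(L^\pm(u)^{-1}\big)^{\mathrm t}=1,\qquad k_\de=\ga .
\]
The last relation is redundant if and only if $m=1$.
\end{cor}

\begin{proof}
Write $z^\pm(u)=1+\sum_{r>0}z_{\mp r}u^{\pm r}$. The first claim follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:irr}. Since $\eta$ is not a root of unity, the equation $z^\pm(u\eta)=z^\pm(u)$ is equivalent to $z^\pm(u)=1$. The other claims follow from Proposition~\ref{prop:z} and the identity $k_\de=\ga\tau$.
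\end{proof}

\begin{remark}
Let $V$ be the vector representation in type $A_{2n-1}^{(2)}$, let $\al_n$ be the long simple root, and take $s_i=\de_{in}$. Then $R_V(u)$ is proportional to Jimbo's R-matrix \cite{Ji2}, which is the one used in \cite{JZL}. Here $m=1$, because the monomial $f_0f_2\cdots f_{n-1}f_nf_{n-1}\cdots f_1$ of degree $-\de$ has nonzero trace on $V$. The algebras $U(R)$ and $U(\overline R)$ of \cite{JZL} correspond to two choices of $g$. They are obtained from ours by adjoining $\ga^{1/2}$ and imposing one further relation, which makes $h$ a square root of a monomial in the $\ka_i$. So Theorem~\ref{thm:main} describes both algebras. The definition of the extended algebra in \cite{JZL} also requires the diagonal Gaussian series $h_n^\pm(u)$ and $h^\pm_{n+1}(u)$ to be even. That condition has to be omitted, since it is not preserved by the automorphism $L^\pm(u)\mapsto(1+u^{\pm1})L^\pm(u)$ of $U(R)$.
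\end{remark}

\end{document}
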